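# Existence, relaxation and finite-time condensation for the Boltzmann–Compton equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés and Escobedo constructed global weak solutions of the Boltzmann equation for Compton scattering when the datum has an exponential moment and the kernel is truncated to a cusp. We remove the moment condition and allow any truncation that keeps the kernel bounded and continuous up to the axes, away from the origin. We prove the H-theorem for all weak solutions of finite energy, and convergence to a Bose–Einstein state for all global weak solutions. For their truncation with a $C^1$ profile, we prove that a Dirac mass forms at zero energy in finite time. This happens for all data of supercritical mass, and for some smooth data of arbitrarily small mass. Finally, we find the threshold for local solvability when there is no truncation.

## 1. Introduction and results

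### 1.1 The equation

Let $\mathcal M$ be the set of finite nonnegative Borel measures on $[0,\infty)$, and let $\|\cdot\|$ be the total variation norm. We identify a function $g$ with $g\,dx$. For $u\in\mathcal M$ put
$$\pi=x^2e^{-x}dx,\qquad p=\pi+e^{-x}u,\qquad q(dx,dy)=p(dx)u(dy)-u(dx)p(dy).$$
The energy distribution of photons scattered by thermal electrons obeys
$$\partial_tu(dx)=\int_y b(x,y)\,q(dx,dy),\tag{1}$$
with a symmetric kernel $b\ge0$. In scaled variables the physical kernel [CE] is
$$b=\frac{\Phi\mathcal B}{xy},\qquad \mathcal B(x,y)=e^{\frac{x+y}2}\int_{-1}^1\frac{1+z^2}{d}\exp\Big(-\frac{m(x-y)^2}{2d^2}-\frac{d^2}{8m}\Big)dz.\tag{2}$$
Here $d^2=x^2+y^2-2xyz$, $m>0$ is fixed, and $0\le\Phi\le1$ is a symmetric cutoff.

We call $b$ a *CE kernel* if $\Phi$ is as in [CE]. That is, $\Phi$ is continuous off the origin and vanishes outside a cone $\theta x\le y\le x/\theta$. Near the origin it also vanishes outside the cusp $|x-y|\le\rho_*\sqrt{xy(x+y)}$. It equals $1$ on a smaller region of the same shape.

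The *uncut kernel* has $\Phi\equiv1$. For it we set $b=0$ on the axes, so an atom at $0$ is allowed and is inert.

Put $g_\mu(x)=x^2/(e^{x-\mu}-1)$ for $x>\mu\vee0$, and $g_{-\infty}=0$. For $\mu\le0$ these are the Bose–Einstein equilibria. Their masses satisfy $N_\mu\le N_0=2\zeta(3)$.

### 1.2 Previous results

- For nonsingular kernels, Escobedo and Mischler [EM] proved well-posedness and convergence to equilibrium. In that case a Dirac mass can form only in infinite time.
- For the uncut kernel, Chane-Yook and Nouri [CN] proved local existence for small data. Ferrari and Nouri [FN] proved global existence for data below $g_0$, and nonexistence for data above $g_0$.
- For CE kernels, the main theorem of Cortés and Escobedo [CE] gives a global weak solution if $\int e^{\eta x}du_0<\infty$ for some $\eta\in(\frac{1-\theta}2,\frac12)$. They leave open whether the entropy is monotone, what happens as $t\to\infty$, and whether a Dirac mass can form at $0$ in finite time.

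For the Kompaneets equation, the diffusion approximation of (1), convergence and finite-time photon loss were proved in [EHV, BILLP]. For finite-time condensation in the Nordheim equation, see [EV, LL].

### 1.3 New results

On $\{x<y\}$ write $q=q^\downarrow-q^\uparrow$, where
$$q^\downarrow=\big[(e^{-x}-e^{-y})u(dx)+\pi(dx)\big]u(dy),\qquad q^\uparrow=u(dx)\pi(dy).$$
Let $\mathcal T$ be the set of $\varphi\in C^1([0,\infty))$ that are constant near $0$ and constant near $\infty$. A *weak solution* on $[0,T)$ is a narrowly continuous curve in $\mathcal M$ such that
$$\langle u_t-u_0,\varphi\rangle=\int_0^t\!\iint_{x<y}(\varphi(x)-\varphi(y))\,b\,(q_s^\downarrow-q_s^\uparrow)\,ds\qquad(\varphi\in\mathcal T,\ t<T),\tag{3}$$
with both integrals absolutely convergent. The mass $M=\|u_t\|$ is then constant. Every weak solution in the sense of [CE] is a weak solution in this sense.

Put $\nu(x)=\int b(x,y)\pi(dy)$ and $\nu^+(x)=\int_{y>x}b(x,y)\pi(dy)$. We use two general hypotheses.

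**(A)** $b$ is bounded and continuous on $[0,L]\times[r,\infty)$ for all $r,L>0$.

**(B)** $b(x,x)>0$ and $\nu^+(x)\le C(1+1/x)$ for all $x>0$.

Hypothesis (A) allows any singularity at the origin and any growth along the diagonal. Both hypotheses hold for all CE kernels. They also hold for much milder cutoffs, such as $\Phi=\min\{1,n(x\wedge y)/(x\vee y)\}$.

**Theorem 1 (existence).** *Assume (A). Every $u_0\in\mathcal M$ has a global weak solution satisfying*
$$u_t((L,\infty))\le u_0((L/2,\infty))+13L^2e^{-L/2}\qquad(t\ge0,\ L\ge1).\tag{4}$$
*For a CE kernel, every weak solution satisfies (3) for all $\varphi\in C^1_b$, with $t\mapsto\langle u_t,\varphi\rangle$ Lipschitz. It is thus a weak solution in the sense of [CE]. It also satisfies $\langle u_t,e^{\eta x}\rangle\le e^{C_\eta t}\langle u_0,e^{\eta x}\rangle$ for $0\le\eta\le1$.*

Write $u=v\,dx+u^{\rm sing}$ and $\xi=du/dp$. The entropy is
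$$H(u)=\int h(x,v)\,dx-\int x\,du^{\rm sing},$$
$$h(x,s)=(x^2+s)\log(x^2+s)-s\log s-x^2\log x^2-sx .$$

**Theorem 2 (H-theorem and convergence).** *Assume (A) and (B), or let $b$ be the uncut kernel. Let $u$ be any weak solution. Then (4) holds, and:*

1. *If $\int x\,du_0<\infty$, then for $s\le t$,*
$$H(u_t)-H(u_s)=\frac12\int_s^t\!\iint b\,(\xi(x)-\xi(y))\log\frac{\xi(x)}{\xi(y)}\;p(dx)p(dy)\,d\tau,$$
*where the integrand is $0$ when $\xi(x)=\xi(y)$.*
2. *If $u$ is global, there is $\mu\in[-\infty,0]$ such that $|u_t-g_\mu|([r,\infty))\to0$ for every $r>0$. Hence $u_t\to U:=g_\mu+(M-N_\mu)\delta_0$ narrowly. Moreover $\int v_t\wedge g_0\,dx\uparrow N_\mu$, and $\mu>-\infty$ if $u_0((0,\infty))>0$.*

For condensation we need more structure.

**(C)** There are $\sigma\in[1,\frac53)$, $r_0\in(0,1]$ and $C_0\ge1$ with the following properties.

- **(C1)** For $0<x\le r_0$ and $y\ge0$,
$$C_0^{-1}x^{-3}\,\mathbf 1\{|x-y|\le x^\sigma/C_0\}\le b(x,y)\le C_0x^{-3}\,\mathbf 1\{|x-y|\le C_0(x\wedge y)^\sigma\}.$$
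- **(C2)** For each $\varepsilon>0$ there are $K,h_0>0$ such that $b(z,y)\le Kb(x,y)+\varepsilon(x-z)x^{-3-\sigma}$ whenever $0<y<z<x\le r_0$ and $x-z\le h_0x^\sigma$.
- **(C3)** $b(x,y)\ge1/C_0$ if $x\ge r_0$ and $|x-y|\le1/C_0$.

Hypothesis (C) holds with $\sigma=3/2$ for every CE kernel whose cutoff near the origin is $\phi\big(|x-y|/\sqrt{xy(x+y)}\big)$ with $\phi\in C^1$. This is checked in §6.1.

**Theorem 3 (condensation in finite time).** *Assume (A), (B) and (C). Let $u$ be any global weak solution, let $\alpha(t)=u_t(\{0\})$, and let $\gamma=(5-3\sigma)/2$. There is $C=C(b,M)$ such that*
$$\Big(\int_t^{t+1}u_\tau((0,r])^2\,d\tau\Big)^{1/2}\le Cr^\gamma\log(e/r)\qquad(t\ge0,\ 0<r\le r_0).\tag{5}$$
*Moreover:*

1. *$\|u_t-U\|\to0$ and $\alpha(t)\uparrow M-N_\mu$. In particular, if $M>2\zeta(3)$, then $\alpha(t)>0$ from some finite time on.*
2. *For $0<T\le1$ and $0<r\le r_0$,*
$$\alpha(T)\ge u_0([0,r])-CT^{-1/2}r^\gamma\log(e/r).$$
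3. *If $\int e^{\eta x}du_0<\infty$ for some $\eta>0$, then $\|u_t-U\|=O(t^{-\kappa})$ for some $\kappa>0$.*

By part 2, data in $C_c^\infty((0,\infty))$ of any prescribed mass condense as quickly as we like, provided they are supported close enough to $0$. If that mass is below $2\zeta(3)$, the limit has both $\mu<0$ and an atom. It is then not the entropy maximizer of [EM].

For the uncut kernel define
$$\Lambda(u)=\int_{(0,\infty)}a\,d(u-g_0)\in(-\infty,\infty],\qquad a(y)=\frac{8(1-e^{-y})}{3y^2}\,e^{-(y-2m)^2/8m}.$$

**Theorem 4 (no truncation).** *Let $b$ be the uncut kernel and let $u_0\in\mathcal M$.*

1. *If $\Lambda(u_0)>0$, there is no weak solution on any interval $[0,T)$.*
2. *If $\Lambda(u_0)<0$, there is a weak solution on some interval $[0,T)$.*
3. *If $u_0((0,\infty))>2\zeta(3)$, there is no global weak solution.*

Part 1 covers all data above $g_0$, as in [FN]. It also covers smooth data of arbitrarily small mass, so the condition on the axes in Theorem 1 cannot be dropped. Part 2 covers data of arbitrarily large mass.

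We do not prove uniqueness. We also do not decide the case $\Lambda(u_0)=0$, or whether (C2) can be removed from Theorem 3.

**Methods.** Theorems 1 and 2 rest on a family of Kruzhkov-type Lyapunov functionals. Similar families are classical for the semiconductor Boltzmann equation [P]. For the Kompaneets equation, the $L^1$ contraction of [BILLP] plays this role.

Estimate (5) uses the logarithm of the mass lying just below a given energy. Luo and Liu [LL] use such a logarithm for the Nordheim equation. Here we integrate it against the solution and control the loss terms by the particle flux.

## 2. Preliminaries

Since $d^2\ge(x^2+y^2)(1-|z|)$, the function $\mathcal B$ is continuous and positive on $[0,\infty)^2\setminus\{0\}$. We have $\int_{-1}^1dz/d=2/(x\vee y)$ and $|x-y|\le d\le x+y$. By the AM–GM inequality, the exponent inside the integral in (2) is at most $-|x-y|/2$. Hence
$$\mathcal B\le\frac{4e^{x\wedge y}}{x\vee y},\qquad\text{and}\qquad \mathcal B\ge\frac c{x\vee y}\quad\text{for }x,y\le1.\tag{6}$$
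With $\mathcal A(x,y)=\mathcal B(x,y)(e^{-x}-e^{-y})$, this gives
$$|\mathcal A|\le4,\qquad \mathcal B(x,y)\,ye^{-y}\le4\,(1\wedge e^{x-y}).\tag{7}$$
So $\nu^+\le4/x$ and $\nu\le4+4/x$ for every cutoff. For CE kernels we also have $\nu\le4/\theta$.

For the uncut kernel, absolute convergence in (3) is equivalent to
$$\int_0^t\!\int_{(0,\infty)}x^{-1}u_s(dx)\,ds<\infty\qquad(t<T).\tag{8}$$
Sufficiency follows from (7). For necessity, take $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$, and use $b\ge c/x$ on $(0,1]\times[2,3]$.

In the rest of §2 and in §3, $b$ is either the uncut kernel or a symmetric Borel kernel bounded on each $[0,L]\times[r,\infty)$. For a weak solution put
$$R(x,y)=b(x,y)(e^{-x}-e^{-y}),\qquad W_t(x)=\int R(x,y)u_t(dy)-\nu(x),$$
$$S_t(x)=\int b(x,y)u_t(dy),\qquad J_t^{\downarrow}(r)=\iint_{x\le r<y}b\,q_t^{\downarrow},\qquad J_t^{\uparrow}(r)=\iint_{x\le r<y}b\,q_t^{\uparrow}.$$

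**Lemma 5.** *On $(0,\infty)$ we have $\partial_tu=Wu+S\pi$ and*
$$u_t=e^{\int_0^tW_\tau d\tau}u_0+\Big(\int_0^tS_s\,e^{\int_s^tW_\tau d\tau}ds\Big)\pi.\tag{9}$$
*For every $r>0$,*
$$u_t([0,r])-u_s([0,r])=\int_s^t\big(J^\downarrow_\tau(r)-J^\uparrow_\tau(r)\big)d\tau.\tag{10}$$

*Proof.* The quantity $\sup_{x\in[r,L]}\int b(x,y)(u_t+\pi)(dy)$ is locally integrable in $t$. For the uncut kernel this follows from (6) and (8).

Using the antisymmetry of $q$ in (3), with $\varphi\in C^1_c((0,\infty))$, we get $u_t=u_0+\int_0^t(Wu+S\pi)\,ds$ on $(0,\infty)$. For given $W$ and $S$, this linear equation has only one solution on $[r,L]$, by Gronwall's lemma. That solution is (9).

It also follows that (3) holds for bounded Borel functions with compact support in $(0,\infty)$. The function $\mathbf 1_{[0,r]}$ is the sum of such a function and an element of $\mathcal T$, which gives (10). ∎

**Bounded kernels.** If $b$ is bounded and Borel, every $u_0\in\mathcal M$ has a global solution that is $C^1$ in total variation. To see this, compute $W$ and $S$ from a given curve and take the right side of (9) on all of $[0,\infty)$. This map is a contraction on the continuous nonnegative curves of mass at most $2M$, for a time depending only on $M$ and $\sup b$. Its fixed point conserves mass by antisymmetry, so the construction can be iterated.

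## 3. A family of Lyapunov functionals

Let $Z\ni0$ be a Lebesgue null set carrying $u_0^{\rm sing}$. By (9), it carries every $u_t^{\rm sing}$. We may take $\xi=e^xv/(x^2+v)$ off $Z$ and $\xi=e^x$ on $Z$. Then
$$0\le\xi\le e^x,\qquad q=(\xi(y)-\xi(x))\,p(dx)p(dy).$$
Define
$$V_\mu=\int_\mu^\infty(v-g_\mu)_+dx+u(Z\cap(\mu,\infty)),\qquad E=\{\xi>e^\mu\}\qquad(\mu>0),$$
$$V_\mu=\int_0^\infty(g_\mu-v)_+dx,\qquad E=\{\xi<e^\mu\}\qquad(\mu<0).$$
In both cases $E$ is the set that contributes to $V_\mu$, and $0\notin E$. Put
$$D_\mu=\iint_{E\times E^c}b\,|\xi(x)-\xi(y)|\,p(dx)p(dy).$$

**Proposition 6.** *Suppose $\nu^+\le C(1+1/x)$. For every weak solution and every $\mu\neq0$,*
$$V_\mu(t)+\int_s^tD_\mu\,d\tau=V_\mu(s).\tag{11}$$
*Moreover, (4) holds.*

*Proof.* Let $I=(r,L]$, with $L\ge1$, and with $r<\mu$ if $\mu>0$. Let $V^I$ be the part of $V_\mu$ coming from $I$. By (9), the densities are absolutely continuous in time at each point. The chain rule gives
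$$V^I(t)-V^I(s)=\operatorname{sgn}(\mu)\int_s^t\!\iint_{(E\cap I)\times[0,\infty)}b\,q\;d\tau .$$
We split the integral according to the position of $y$, and let $r\to0$ and $L\to\infty$.

The part $y\in E\cap I$ vanishes by antisymmetry. The part $y\notin E$ tends to $-\int_s^tD_\mu$ by monotone convergence.

The part $y\in E$, $y>L$ is at most $\int_0^t(J^\downarrow+J^\uparrow)(L)\,d\tau$ in absolute value. The function $x\mapsto\int_{y>x\vee1}b\,d\pi$ is bounded, or is at most $4/x$ in the uncut case. So $\int_0^tJ^\uparrow(L)\,d\tau\to0$ by dominated convergence. Then (10) gives
$$\int_0^tJ^\downarrow(L)\,d\tau\le u_0((L,\infty))+\int_0^tJ^\uparrow(L)\,d\tau\to0 .$$

The part $y\in E$, $y\le r$ is empty if $\mu>0$. If $\mu<0$, then $\xi\le1$ and $p\le\pi/(1-e^\mu)$ on $E$. So this part is at most $t(1-e^\mu)^{-2}\int_0^r\nu^+d\pi$, which tends to $0$.

This proves (11). Finally,
$$u_t((L,\infty))\le V_{L/2}(t)+\int_L^\infty g_{L/2},\qquad V_{L/2}(t)\le V_{L/2}(0)\le u_0((L/2,\infty)),$$
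which gives (4). ∎

## 4. Proof of Theorem 1

Let $u^n$ solve (1) with kernel $b\wedge n$ and datum $u_0$. By Proposition 6, each $u^n$ satisfies (4). So the family $\{u^n_t\}$ is tight.

Fix $\varphi\in\mathcal T$. By (A), $b$ is bounded on $\{\varphi(x)\ne\varphi(y)\}$. Hence for large $n$,
$$\frac d{dt}\langle u^n,\varphi\rangle=\frac12\iint R\,(\varphi(x)-\varphi(y))\,u^n(dx)u^n(dy)+\iint b\,(\varphi(y)-\varphi(x))\,u^n(dx)\pi(dy).\tag{12}$$
Both integrands are bounded and continuous on $[0,\infty)^2$, so the functions $\langle u^n_t,\varphi\rangle$ are uniformly Lipschitz in $t$.

The set $\mathcal T$ is dense in $C([0,\infty])$. By tightness and the Arzelà–Ascoli theorem, a subsequence converges narrowly, for every $t$, to a narrowly continuous curve $u$. Both (4) and the time integral of (12) pass to the limit.

Now let $b$ be a CE kernel. For $x<y$, (6) gives
$$(1\wedge(y-x))\,R(x,y)\le\frac{4\,(1\wedge(y-x))^2}{xy^2},$$
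which is bounded on the support of $\Phi$. Since $\nu$ is also bounded, the measure $(1\wedge(y-x))\,b\,(q^\downarrow+q^\uparrow)$ has mass at most $C(M+M^2)$.

Choose $\chi_n\in\mathcal T$ with $\chi_n(0)=0$, $0\le\chi_n'\le1$ and $\chi_n(x)\to x$. For $\varphi\in C_b^1$, apply (3) to $\varphi\circ\chi_n$ and use dominated convergence. This gives (3) for $\varphi$, together with the Lipschitz bound.

Finally, test with $e^{\eta\chi_n}$ and discard the $q^\downarrow$ term, which is nonpositive. Gronwall's and Fatou's lemmas give the moment bound, with
$$C_\eta=\sup_x\int_{y>x}(e^{\eta(y-x)}-1)\,b\,d\pi\le4/\theta.\qquad∎$$

## 5. Proof of Theorem 2

**Entropy.** We have $-\partial_sh(x,s)=\log\frac{se^x}{x^2+s}$. This is increasing in $s$ and equals $\mu$ at $s=g_\mu(x)$. Fubini's theorem gives
$$H(g_0)-H(u)=\int_{\mathbb R}V_\mu\,d\mu\le\int x\,du+\int_{-\infty}^0N_\mu\,d\mu .$$
Up to endpoints, the points $x$ and $y$ are separated by $E$ exactly when $\mu$ lies between $\log\xi(x)$ and $\log\xi(y)$. So integrating (11) over $\mu\in\mathbb R$ proves part 1.

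**Convergence along a sequence.** Put
$$\mathcal D_L=\iint_{(0,L]^2}b\,(\xi(x)-\xi(y))^2p(dx)p(dy).$$
Integrating (11) against $e^\mu d\mu$ over $\mu<L$ gives
$$\int_0^\infty\mathcal D_L\,dt\le2e^L(M+N_0).\tag{13}$$
Let $\lambda_I$ be the $\pi$-average of $\xi$ over an interval $I$. For $I\subset I'\subset(0,L]$, Jensen's inequality and $p\ge\pi$ give
$$\int_{I'}(\xi-\lambda_I)^2dp\le\frac{\mathcal D_L}{\pi(I)\,\inf_{I'\times I}b}.\tag{14}$$

Choose $t_n\to\infty$ with $\mathcal D_n(t_n)\to0$. Cover $(0,\infty)$ by countably many bounded open intervals $I$ with $\inf_{I\times I}b>0$. Along a subsequence, every $\lambda_I(t_n)$ converges. By (14) the limits agree for overlapping intervals, so they all equal one number $\lambda$. Since $\xi\le e^x$, we have $\lambda\le1$.

Put $\mu=\log\lambda$. Then
$$(\xi-\lambda)\,p=(1-\lambda e^{-x})(u-g_\mu).\tag{15}$$
So (14) and (4) give $|u_{t_n}-g_\mu|([r,\infty))\to0$ for all $r>0$.

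**Full convergence.** Set $V_{-\infty}=0$ and $V_0=\int(g_0-v)_+dx=\lim_{\mu'\uparrow0}V_{\mu'}$. Every $V_{\mu'}$ is nonincreasing in time, so its limit can be computed along $t_n$. Thus
$$V_\mu(t)\to0,\qquad V_0(t)\downarrow N_0-N_\mu,\qquad V_{\mu'}(t)\to0\quad(\mu'>0).$$
It follows that $\int v_t\wedge g_0=N_0-V_0(t)\uparrow N_\mu$, and that
$$\|v_t\wedge g_0-g_\mu\|=2V_\mu(t)+\int v_t\wedge g_0-N_\mu\to0 .$$
For $0<\mu'<r$ we also have
$$(u_t-g_0)_+([r,\infty))\le V_{\mu'}(t)+\int_r^\infty(g_{\mu'}-g_0).$$
Let $t\to\infty$ and then $\mu'\to0$. Since $u_t=v_t\wedge g_0+(u_t-g_0)_+$, the convergence follows.

Finally, suppose $x_0>0$ lies in the support of $u_0$. Since $b(x_0,x_0)>0$, (9) gives $v_t>0$ near $x_0$ for $t>0$. Hence $N_\mu>0$. ∎

## 6. Proof of Theorem 3

### 6.1 CE kernels with a $C^1$ profile satisfy (C)

Near the origin, (6) gives $b\asymp x^{-3}\Phi$, and (C1) follows with $\sigma=3/2$.

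For (C3), use $d$ as the integration variable in (2) and keep only $d\in[r_0/2,r_0]$. This gives $\mathcal B\ge c\,e^{(x+y)/2}/(xy)$ for $x\ge r_0$ and $|x-y|\le r_0/2$. Hence $b\ge c'\Phi$ there.

For (C2), note that $\phi'$ vanishes wherever $\phi$ does. Given $\varepsilon$, compactness yields $K$ with $|\phi'|\le\varepsilon/2$ on $\{\phi\le1/K\}$. Since $\phi\le1$ and $\phi'$ is uniformly continuous,
$$\phi(s')\le K\phi(s)+\varepsilon|s-s'|\qquad\text{whenever }|s-s'|\text{ is small enough}.$$
If $b(z,y)\ne0$ and $h_0\le1/2$, then $x,y,z$ are comparable. The argument of $\phi$ then differs by at most $C(x-z)x^{-3/2}$ between $(z,y)$ and $(x,y)$. This proves (C2).

### 6.2 The estimate (5)

Constants in this subsection depend only on $b$ and $M$. By (C1), $b(0,\cdot)=0$ and $\nu\le C$ on $(0,r_0]$. So for $z\le r_0$, using (10),
$$J^\uparrow(z)\le C\,u((0,z]),\qquad \int_t^{t+1}J_\tau^\downarrow(z)\,d\tau\le C.\tag{16}$$

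Fix $r\le r_0$. Let $c_0=1/(12C_0)$ and $C_1=C_0+4(1+C_0)^2$. For $0<x\le r_0$ define
$$\omega(x)=\min\{x/r,\,r/x\}^4,\qquad \ell(x)=\log(e/x),\qquad \rho(x)=\int_{y<x}(x-y)\,b(x,y)\,u(dy),$$
$$n(x)=u\big([x,x+c_0x^\sigma]\cap(0,r_0]\big),\qquad n^*(x)=u\big(\{y:0\le x-y\le C_1y^\sigma\}\big).$$
All integrals in $x$ below are over $(0,r_0]$. Put
$$Q=\int\omega\,x^{\sigma-3}n\,du,\qquad Q^*=\int\omega\,x^{\sigma-3}n^*du .$$

**Step 1: a covering argument.** We claim that
$$Q^*\le CQ,\qquad u((r/2,r])^2\le Cr^{4-2\sigma}Q.\tag{17}$$
Partition $(0,r_0]$ into cells $(x_{j+1},x_j]$, where $x_0=r_0$ and $x_j=x_{j+1}+c_0x_{j+1}^\sigma$. Let $M_j$ be the mass of the $j$-th cell.

If $x\le y$ lie in one cell, then $y\le x+c_0x^\sigma$. So the integral of $n\,du$ over that cell is at least $M_j^2/2$. Hence
$$Q\ge c\sum_j\omega(x_j)x_j^{\sigma-3}M_j^2 .$$
If $0\le x-y\le C_1y^\sigma$, then $x/y$ is bounded, and the cells of $x$ and $y$ have indices differing by a bounded amount. The first inequality now follows from $2M_jM_k\le M_j^2+M_k^2$.

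The interval $(r/2,r]$ meets at most $Cr^{1-\sigma}$ cells. So the second inequality follows from Cauchy–Schwarz.

**Step 2: growth of the mass just below $x$.** By (17), we can fix $\varepsilon>0$, independent of $r$ and $u$, such that $2C_0\varepsilon Q^*\le c_0Q/2$. Take $K,h_0$ from (C2) and let $\beta=c_0\wedge(h_0/2)$. Define
$$I_x=[x-2\beta x^\sigma,\;x-\beta x^\sigma]\subset[x/2,x],\qquad P(x)=u(I_x),\qquad G(x)=\log\big(1+P(x)/x^2\big).$$
Then $0\le G\le C\ell$.

Let $z\in I_x$. If $y\in[x,x+c_0x^\sigma]\cap(0,r_0]$, then
$$\beta x^\sigma\le y-z\le3c_0x^\sigma\le z^\sigma/C_0,$$
so $b(z,y)\ge x^{-3}/C_0$. Also $R(z,y)\ge0$ for all $y\ge z$, and $\pi(I_x)\ge\beta x^{\sigma+2}/(4e)$. With $X=c_0\beta x^{\sigma-3}n(x)$, we obtain
$$\int_{y\ge z}R(z,y)\,u(dy)\ge X,\qquad \int_{I_x}S\,d\pi\ge x^2X .$$

Now suppose $y<z$ and $b(z,y)\ne0$. Then $z-y\le C_0y^\sigma$ and $x\le2(1+C_0)y$, so $x-y\le C_1y^\sigma$. By (C2),
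$$-R(z,y)\le(z-y)\,b(z,y)\le K(x-y)\,b(x,y)+2C_0\varepsilon\beta x^{\sigma-3}.$$
Therefore $W\ge X-Y$ on $I_x$, where
$$Y=2C_0\varepsilon\beta x^{\sigma-3}n^*(x)+K\rho(x)+C\ge0 .$$
Lemma 5 gives $\partial_tP\ge(X-Y)P+x^2X\ge(X-Y)(P+x^2)$. That is,
$$\partial_tG\ge X-Y.\tag{18}$$

**Step 3: the functional.** Let $\mathcal E=\int\omega\,G\,du$. Since $\omega\ell\le C\ell(r)$, we have $0\le\mathcal E\le C\ell(r)$.

We have $|W|+S+|\partial_tG|\le Cx^{-3}$, and $\omega\ell x^{-3}$ is bounded. So by (9) and Fubini's theorem, $\mathcal E$ is absolutely continuous and the product rule applies. Using (18), $S\ge0$, $W\ge-\rho-C$ and the choice of $\varepsilon$, we get
$$\mathcal E'\ge\frac{c_0\beta}2Q-C\int\omega\ell\rho\,du-C\ell(r).$$

In the middle term use Young's inequality,
$$\ell(x)(x-y)\le\delta x^\sigma+\delta^{-1}\ell(x)^2x^{-\sigma}(x-y)^2 .$$
By (C1), the first summand contributes at most $C\delta Q^*$. This is at most $c_0\beta Q/4$ for a small fixed $\delta$.

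For the second summand, use
$$(x-y)^2\le e\,(e^{-y}-e^{-x})\int_y^xdz .$$
When $b(x,y)\neq0$, the values of $\omega\ell^2x^{-\sigma}$ on $[y,x]$ are comparable. So the second summand contributes at most a constant times the flux integral below, and we obtain
$$\frac{c_0\beta}4Q\le\mathcal E'+C\int_0^{r_0}\omega(z)\ell(z)^2z^{-\sigma}J^\downarrow(z)\,dz+C\ell(r).$$

Integrate over $[t,t+1]$ and use (16). This gives $\int_t^{t+1}Q\,d\tau\le Cr^{1-\sigma}\ell(r)^2$. By (17),
$$\int_t^{t+1}u_\tau((r/2,r])^2d\tau\le Cr^{5-3\sigma}\ell(r)^2 .$$
Since $\sigma<5/3$, Minkowski's inequality over the scales $2^{-k}r$ gives (5).

### 6.3 Parts 1 and 2

Letting $r\to0$ in (10) and using (16) shows that $\alpha$ is nondecreasing. (For CE kernels this was already proved in [CE].) By Theorem 2,
$$u_t((0,r])\to M-\alpha(\infty)-\int_r^\infty g_\mu .$$
By (5), this limit lies in $[0,Cr^\gamma\ell(r)]$. Letting $r\to0$ gives $\alpha(\infty)=M-N_\mu$. It also gives
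$$\limsup_{t\to\infty}\|u_t-U\|\le Cr^\gamma\ell(r)+\int_0^rg_0\qquad\text{for every }r\le r_0 .$$
This proves part 1.

For $t\le T\le1$, (10) and (16) give
$$\alpha(T)\ge\alpha(t)\ge u_0([0,r])-C\int_0^Tu_\tau((0,r])\,d\tau-u_t((0,r]).$$
Average over $t\in[0,T]$, and apply Cauchy–Schwarz and (5). This proves part 2.

### 6.4 Part 3

For large $t$, put $\delta=t^{-1/19}$ and $L=\log(1/\delta)$. By (13), (5) and Chebyshev's inequality, there is $\tau\le t$ such that
$$\mathcal D_L(\tau)\le C\delta^{18},\qquad u_\tau((0,\sqrt\delta\,])\le C\delta^{\gamma/3}.$$

Divide $[\delta,L]$ into at most $C\delta^{-3}$ consecutive intervals $I_j$, with lengths between $\delta^2/(4C_0)$ and $\delta^2/(2C_0)$. Then $\pi(I_j)\ge c\delta^5$. By (C1) and (C3), $b\ge1/C_0$ on $(I_j\cup I_{j+1})^2$. At time $\tau$, (14) gives
$$\int_{I_j\cup I_{j+1}}(\xi-\lambda_{I_j})^2dp\le C\delta^{13},\qquad\text{hence}\qquad|\lambda_{I_{j+1}}-\lambda_{I_j}|\le C\delta^4 .$$

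Since $\lambda_{I_1}\le e^{2\delta}$, the number $\lambda=\lambda_{I_1}\wedge1$ satisfies $\int_{[\delta,L]}|\xi-\lambda|\,dp\le C\delta$. Put $\mu_*=\log\lambda$. By (15),
$$|u_\tau-g_{\mu_*}|([\sqrt\delta,L])\le C\sqrt\delta .$$
By (4), $u_\tau((L,\infty))\le C(\delta^{\eta/2}+\delta^{1/3})$. Since $g_{\mu_*}\le g_0$, we conclude that
$$|u_\tau-g_{\mu_*}|((0,\infty))\le C\delta^{\kappa'},\qquad \kappa'=\min\{\gamma/3,\ \eta/2\}.$$

The quantity
$$|u_s-g_{\mu_*}|((0,\infty))=2V_{\mu_*}(s)+M-\alpha(s)-N_{\mu_*}$$
is nonincreasing in $s$. So the same bound holds for $u_t$ and, by part 1, for $U$. These two measures have equal mass, so $\|u_t-U\|\le Ct^{-\kappa'/19}$. ∎

## 7. Proof of Theorem 4

From (2), $a(y)=\mathcal A(0,y)/y$ and $a\,g_0=\mathcal B(0,y)ye^{-y}$. With $w=x^{-1}u|_{(0,\infty)}$, we have
$$xW(x)=\int\mathcal A(x,y)\,w(dy)-\int\mathcal B(x,y)\,ye^{-y}dy .\tag{19}$$
If $w$ is finite, then (7) shows that this tends to $\Lambda(u)$ as $x\to0$.

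**Part 1.** We show that every weak solution has $\Lambda(u_t)\le0$ for all $t\in[0,T)$. By (7), (8) and dominated convergence, $xW_t(x)\to\Lambda(u_t)$ in $L^1_{\rm loc}(dt)$ as $x\to0$.

Suppose $\Lambda(u_{s_0})>0$ at some Lebesgue point $s_0$. Then $u_{s_0}(O)>0$ for some open interval $O\Subset(0,\infty)$. So there are $t>s_0$ and $\delta\in(0,t-s_0)$ such that
$$\int_s^t\Lambda(u_\tau)\,d\tau\ge2\delta,\qquad u_s(O)\ge\delta\qquad\text{for all }s\in[s_0,s_0+\delta].$$
For these $s$ and all small $x$, we have $\int_s^tW_\tau(x)\,d\tau\ge\delta/x$ and $S_s(x)\ge1$. By (9),
$$v_t(x)\ge\delta x^2e^{-x}e^{\delta/x}\qquad\text{for small }x.$$
This is not integrable, a contradiction.

Hence $\Lambda(u_t)\le0$ for almost every $t$. The functional $\Lambda$ is narrowly lower semicontinuous, so the inequality holds for every $t$, including $t=0$.

**Part 3.** Let $u$ be global. Since $a\ge c/y$ on $(0,1]$, the inequality just proved gives $\sup_t\|w_t\|<\infty$. By (6) and (7),
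$$J^\downarrow(r)+J^\uparrow(r)\le4\,w((0,r])(1+\|w\|)+2r\|w\| .$$
Letting $r\to0$ in (10) shows that $u_t(\{0\})$ is constant. Also $u_t((0,r])\le Cr$ uniformly in $t$. Theorem 2 then gives $u_0((0,\infty))=N_\mu\le2\zeta(3)$.

**Part 2.** An atom at $0$ is inert, so we may assume there is none. Let $\Lambda(u_0)=-3\varepsilon$. Then $w_0=u_0/x$ is finite. Choose $r\le1$ such that $w_0((0,r])\le\varepsilon/20$ and the right side of (19), evaluated at $w_0$, is at most $-2\varepsilon$ on $(0,r]$.

Let $I_n=[1/n,n]$. Let $u^n$ solve (1) with the bounded kernel $b\mathbf 1_{I_n\times I_n}$ and datum $\mathbf 1_{I_n}u_0$. Then $w^n=u^n/x$ is carried by $I_n$, and there
$$\partial_tw^n=\frac{F}{x}\,w^n+e^{-x}\Big(\int\mathcal B(x,y)\,w^n(dy)\Big)dx,\qquad F=\int\mathcal A\,w^n(dy)-\int_{I_n}\mathcal B\,ye^{-y}dy .$$

Take $n$ large, and suppose that $\|w^n_s-w_0\|\le\varepsilon/5$ for $s\le t$. By (7), $F\le-\varepsilon$ on $(0,r]$ and $|F|/x\le C$ on $(r,\infty)$. By (6),
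$$\int_0^re^{-x}\mathcal B\,dx\le4+4\log_+\frac1y\le\frac{\varepsilon}{2y}\mathbf 1_{y\le r}+C,\qquad \int_r^\infty e^{-x}\mathcal B\,dx\le4+\frac4r .$$
Hence, with $C$ independent of $n$,
$$w^n_t((0,r])+\frac\varepsilon2\int_0^t\!\int_{(0,r]}\frac{w_s^n(dx)}x\,ds\le\frac\varepsilon{20}+Ct,\qquad|\partial_tw^n|((r,\infty))\le C.\tag{20}$$
It follows that $\|w_t^n-w_0\|\le\varepsilon/10+Ct+o(1)$ as $n\to\infty$. By continuity in time, the assumed bound and (20) hold on an interval $[0,T]$ that does not depend on $n$.

For $\varphi\in\mathcal T$, (7) gives, uniformly on $[0,T]$,
$$\frac d{dt}\langle u^n,\varphi\rangle=\iint k\,dw^ndw^n+\int l\,dw^n+o(1),\tag{21}$$
where
$$k=\tfrac12\mathcal A(x,y)(\varphi(x)-\varphi(y)),\qquad l(x)=\int\mathcal B(x,y)(\varphi(y)-\varphi(x))\,ye^{-y}dy .$$
Both $k$ and $l$ are bounded and continuous.

Each $u^n$ satisfies (4). As in §4, a subsequence converges narrowly, for each $t$, to a narrowly continuous curve $u$. The bound on $\|w^n\|$ gives $u_t(\{0\})=0$ and $\|u_t/x\|\le C$, so (8) holds.

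It remains to pass to the limit in (21). Let $0\le\chi\le1$ be continuous, equal to $0$ near $0$ and to $1$ on $[\delta,\infty)$, where $\delta\le r$. Then $\chi w^n_t\to\chi u_t/x$ narrowly. By (20), $\int_0^Tw^n_t((0,\delta])\,dt\le C\delta$. So replacing $w^n$ by $\chi w^n$ changes the time integral of (21) by $O(\delta)$, uniformly in $n$. Letting $n\to\infty$ and then $\delta\to0$ gives (3). ∎
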